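\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\re{{\rm Re}\,}
\def\II{{\cal I}}
\def\ket#1{\left|#1\right\rangle}
\def\bra#1{\left\langle #1\right|}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\leftline{STRINGS, TIDES and CAUSALITY}
\vskip.65truein

A free scalar field in a curved spacetime has no say in where its light cones lie. The edge of its commutator is fixed by the highest derivatives in the wave equation, and so it sits where the geodesic interval vanishes. Tidal forces do enter, through a determinant which measures the focusing of geodesics, but they affect only the strength of the signal and not its time of arrival. This division of labor is not safe once there are infinitely many degrees of freedom. A product of infinitely many determinants can grow exponentially with momentum, and an exponential in momentum is a displacement in position.

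Martinec \cite{lightcone,martinec} took the commutator of two free string fields as the definition of the light cone in string theory. He found that fields on the loops $X$ and $X'$ commute when $\int d\sigma\,(X-X')^2>0$, and proposed that in curved spacetime the integrand be replaced by the geodesic interval $\II(X(\sigma),X'(\sigma))$. Following Green, he then observed that in flat space the determinants displace this boundary by a constant, a reflection of the spacelike singularities of pointlike string states \cite{green}. Later work has dealt with the undisplaced cone. Lowe \cite{lowe} showed that the constant is absent if all but finitely many modes are smeared, and Dimock \cite{dimock} gave rigorous results for smeared fields. Hata and Oda \cite{hataoda} obtained the undisplaced cone in the covariant theory with a mode cutoff, and found that for closed strings one must minimize over rigid rotations of the loop. Chu and Kyritsis \cite{chu} arrived at the geodesic interval in the homogeneous plane wave by taking the limit of large momentum one mode at a time, which leaves out the collective effect of the determinants.

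The determinants themselves have been studied in curved space for other purposes. Cylinder amplitudes between D-instantons in the maximally supersymmetric plane wave are known in both the closed and the open channel \cite{gg}. For an impulsive vacuum wave they were computed in the closed channel by Girardello, Piccioni and Porrati \cite{gpp}, who remarked that the singularities should be sought in the open channel and left that problem unsolved. With oscillator ground states in place of loops, products of tidal determinants soften the light cone singularities of black hole correlators \cite{dodelson}. To my knowledge the causal boundary has not been located when curvature and determinants are both present.

We will locate it exactly, for free closed strings in a plane wave with an arbitrary time-dependent Weyl tensor. The boundary is
\be
\min_\theta\oint\frac{d\sigma}{2\pi}\;\II\big(X(\sigma+\theta),X'(\sigma)\big)=\ell^2+\delta\ .
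\label{result}
\ee
Here $\ell^2$ is the flat space constant, which vanishes for supersymmetric boundary conditions. The new term $\delta$ is an explicit functional of the curvature between the two strings. It is strictly positive unless the Weyl tensor vanishes there, it can be arbitrarily large, and supersymmetric boundary conditions do not remove it. The geodesic interval therefore does not give the string light cone, with or without an added constant. We will show both that the commutator vanishes outside (\ref{result}) and that it reaches this surface, and we will see in what sense the shifted cone is a limit of unshifted ones.

Consider first a particle in the metric
\be
ds^2=-2\,du\,dv-x\cdot A(u)x\;du^2+dx\cdot dx\ ,\qquad A(u)=\mu^2+W(u)\ ,
\label{metric}
\ee
with $D$ transverse coordinates $x$. The Weyl tensor $W(u)$ is any continuous, real, symmetric, traceless matrix. For $\mu=0$ these are the vacuum plane waves, which are exact string backgrounds \cite{hs}. For the type IIB string we also allow a constant $\mu\neq0$, supported by five-form flux. Put one point at $(u,v,x)=(0,0,x')$ and the other at $(T,v,x)$ with $T>0$. Geodesic deviation is governed by the first of the operators
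\be
L=-\partial_u^2-A(u)\ ,\qquad L_0=-\partial_u^2-\mu^2\ ,
\ee
which act on $D$-vectors vanishing at $u=0$ and $u=T$. We assume throughout that $L>0$, that is, that the first conjugate point has not been reached. Beyond it all such pairs of points are timelike separated \cite{penrose}, and there is no boundary to look for. Taking the expectation value of $L$ in a scalar function times a basis vector, and summing over the basis, we see that $L_0>0$ as well. The ordered eigenvalues $\lambda_k$ of $L$ and $\lambda^0_k$ of $L_0$ grow like $k^2$, and by the minimax principle $|\lambda_k-\lambda^0_k|\le\sup\|W\|$.

It will be useful to include a frequency $\omega$, with $\re\omega>0$ or $\omega=0$, so that $L+\omega^2$ is invertible. Let
\be
s_\omega(x,x')=\frac12\int_0^Tdu\,\big(\dot y\cdot\dot y-y\cdot Ay+\omega^2\,y\cdot y\big)\ ,
\label{action}
\ee
evaluated on the solution of $\ddot y=(\omega^2-A)y$ that runs from $x'$ to $x$. For real $\omega$ this is the minimum over all paths. Let $B(\omega)$ be the value at $u=T$ of the matrix solution with $Y(0)=0$ and $\dot Y(0)=1$. At light-front momentum $p=i\kappa$, the transverse propagator for the action (\ref{action}) is exactly
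\be
k_\omega(x,x')=\Big(\frac{\kappa}{2\pi}\Big)^{D/2}\big(\det B(\omega)\big)^{-1/2}\,e^{-\kappa s_\omega(x,x')}\ .
\label{vanvleck}
\ee
A scalar of mass $m_0$ has the propagator $K=k_0\,e^{-m_0^2T/2\kappa}$, and its commutator is $\int dp\,(4\pi p)^{-1}e^{-ipv}K$. We pass the contour above all singularities on the real $p$ axis. This selects the retarded Green function, whatever the sign of $m_0^2$. Thus
\be
C(v)\equiv i[\phi,\phi']=\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{d\kappa}{4\pi i\kappa}\;e^{\kappa v}K(\kappa)\ ,\qquad\gamma>0\ .
\label{comm}
\ee
The light cone can be read from two standard properties of the Laplace transform \cite{schwartz}:
\begin{itemize}
\item If $K$ is analytic for $\re\kappa>0$, and $|K|\le{\rm const}\,|\kappa|^Ne^{-v_*\re\kappa}$ for $\re\kappa\ge\gamma$, then $C$ is a distribution which vanishes for $v<v_*$, and $e^{-\gamma v}C$ is tempered.
\item If in addition $\kappa^{-1}\log K\to-v_*$ along the positive real axis, then $C$ vanishes in no neighborhood of $v_*$. For if it vanished for $v<v_*+2\epsilon$, its transform would be $O(e^{-\kappa(v_*+\epsilon)})$.
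\end{itemize}
For the particle, $v_*=s_0(x,x')$. Since $u$ is an affine parameter, the geodesic interval is
\be
\II=2T\,\big[s_0(x,x')-v\big]\ ,
\label{interval}
\ee
and the boundary is $\II=0$, as it should be.

Now take a closed string in light cone gauge, with $D=24$ and $\mu=0$ for the bosonic string and $D=8$ for type IIB. The field depends on $u$, on the center of mass coordinate $v$, and on the transverse loop
\be
X(\sigma)=x_0+\sqrt2\sum_{n\ge1}\big(x_n^c\cos n\sigma+x_n^s\sin n\sigma\big)\ .
\ee
Because (\ref{interval}) is linear in $v$, its average over the string involves only the center of mass value of $v$. We write $x_n$ for the pair $(x_n^c,x_n^s)$, with a sum over the pair understood in $s_\omega$. We ask only that the two loops obey
\be
\sum_n n\,\big(|x_n|^2+|x_n'|^2\big)<\infty\ ,
\label{loops}
\ee
which includes all piecewise smooth loops. The action is
\be
\frac p2\int du\oint\frac{d\sigma}{2\pi}\Big[(\partial_uX)^2-X\cdot AX-\frac{(\partial_\sigma X)^2}{(\alpha'p)^2}\Big]\ ,
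\ee
so that level $n\geq1$ contributes two factors (\ref{vanvleck}), with frequency
\be
\omega_n=\frac{n}{\alpha'\kappa}\ .
\ee
For $W=0$ one has $B=b(\omega)=\sinh(\Omega T)/\Omega$, where $\Omega^2=\omega^2-\mu^2$. In general the Gel'fand--Yaglom formula \cite{gy} gives
\be
e^{F(\omega)}\equiv\frac{\det B(\omega)}{b(\omega)^D}=\det(1-WG_\omega)=\prod_k\frac{\lambda_k+\omega^2}{\lambda_k^0+\omega^2}\ ,\qquad G_\omega=(L_0+\omega^2)^{-1}\ .
\label{F}
\ee
We fix $F$ by taking the principal logarithm of each numerator and denominator.

The Green--Schwarz fermions do not couple to $W$ \cite{mt}. In terms of their Fourier modes, with $\{S^a_m,S^b_n\}=\delta^{ab}\delta_{m+n,0}$ and likewise for $\tilde S$, the Hamiltonian is
\be
H_F=\sum_{n\ge1}\frac{n}{\alpha'p}\big(S_{-n}\cdot S_n+\tilde S_{-n}\cdot\tilde S_n-8\big)+i\mu\sum_{n\in\mathbb Z}S_n\cdot\Pi\tilde S_n\ ,
\ee
where the symmetric matrix $\Pi$ has eigenvalues $\pm1$. We take the components of the string field on which the nonzero modes obey the local conditions $S=\pm i\tilde S$, the ones which describe D-instantons \cite{gutperle,gg}. For each $n\ge1$ and each eigenvector of $\Pi$, the corresponding states are $\ket\pm=(1\pm iS_{-n}\tilde S_{-n})\ket0/\sqrt2$. The mass term is diagonal on these two states and the kinetic term exchanges them. In this basis the evolution operator is therefore
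\be
\exp\big[T(\omega_n\sigma_1-i\mu\Pi\sigma_3)\big]=\cosh\Omega_nT+b(\omega_n)\,(\omega_n\sigma_1-i\mu\Pi\sigma_3)\ .
\ee
The bra which obeys the same condition as $\ket+$ is $\bra-$. \emph{Like} conditions at the two ends thus give $(\omega_nb(\omega_n))^8$ at level $n$; this is the supersymmetric choice. \emph{Unlike} conditions, which we consider only at $\mu=0$, give $\cosh^8\omega_nT$. The fermion zero modes evolve independently of $p$. We put them in bosonic states with nonzero overlap and drop the resulting constant.

Keep for the moment only the levels $n\le M$. The string field is then a field in finitely many dimensions, and its commutator $C_M$ is given by (\ref{comm}) with the propagator
\be
K_M(\kappa)=\frac{(\kappa/2\pi)^{D/2}}{\sqrt{\det B(0)}}\;Z_M(\kappa)\;
\exp\Big[-\sum_{n=1}^MF(\omega_n)\Big]
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\exp\Big[-\kappa\sum_{n=0}^Ms_{\omega_n}(x_n^\theta,x_n')\Big]\ .
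\label{KM}
\ee
Here $x^\theta_n$ are the modes of $X(\sigma+\theta)$, and the integral over $\theta$ imposes level matching. The fermion states are invariant under this rotation. Powers of $\kappa\omega_n=n/\alpha'$, which depend on neither the momentum nor the background, have been absorbed in the normalization of the field. With $q=e^{-2T/\alpha'\kappa}$, the remaining factor is
\be
Z_M=q^{-1}\prod_{n=1}^M(1-q^n)^{-24}\ ,\qquad Z_M=1\ ,\qquad Z_M=\prod_{n=1}^M\Big(\frac{1+q^n}{1-q^n}\Big)^8
\label{ZM}
\ee
in the bosonic, like and unlike cases respectively. For the bosonic string the zero-point energy has been replaced by the usual intercept; for the superstring it cancels.

At fixed $M$ and large $\kappa$ all the $\omega_n$ tend to zero. The determinants then supply only a power of $\kappa$, and the boundary of $C_M$ is the classical one. We must instead send $M\to\infty$ first, and control the result in an entire half plane of $\kappa$. Let us take the three $M$-dependent factors of (\ref{KM}) in turn. Below, $c$ denotes constants independent of $n$, $M$ and $\kappa$.

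We begin with the tidal determinants. In a sector $|\arg\omega|\le\varphi<\pi/2$ one has $|\lambda+\omega^2|\ge(\lambda+|\omega|^2)\cos\varphi$ for every $\lambda>0$. Hence at large $|\omega|$ the operator norm of $G_\omega$ is $O(|\omega|^{-2})$, and its squared Hilbert--Schmidt norm is $O(|\omega|^{-3})$. Expand $F=-\sum_{j\ge1}\Tr(WG_\omega)^j/j$. The term $j=1$ vanishes, because $G_\omega$ is proportional to the unit matrix in the transverse indices and $\tr W(u)=0$. The other terms are bounded by a geometric series times the squared Hilbert--Schmidt norm. Since $F$ is continuous on the closed sector,
\be
|F(\omega)|\le c\,(1+|\omega|)^{-3}\ ,\qquad|\arg\omega|\le\varphi\ .
\label{Fbound}
\ee
So $\sum_nF(\omega_n)$ converges absolutely, with no subtraction, to an analytic function on $\re\kappa>0$.

To find its growth we pass to the open channel by Poisson summation, as was done for the constant wave in \cite{gg}. On the real line $F$ is smooth and even, and
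\be
F'(\omega)=\sum_k\Big[\frac{2\omega}{\lambda_k+\omega^2}-\frac{2\omega}{\lambda^0_k+\omega^2}\Big]\ .
\ee
The $k$th term has $L^1$ norm $2|\log(\lambda_k/\lambda_k^0)|=O(k^{-2})$, so we may Fourier transform term by term. For $\xi\ne0$ this gives
\be
\hat F(\xi)\equiv\int_{-\infty}^\infty d\omega\,e^{i\omega\xi}F(\omega)=-\frac{2\pi}{|\xi|}\sum_k\Big(e^{-|\xi|\sqrt{\lambda_k}}-e^{-|\xi|\sqrt{\lambda_k^0}}\Big)\ .
\ee
Both $F$ and $\hat F$ decay fast enough for Poisson's formula, which for real $\kappa>0$ reads $\sum_{n\in\mathbb Z}F(n/\alpha'\kappa)=\alpha'\kappa\sum_{j\in\mathbb Z}\hat F(2\pi\alpha'\kappa j)$. The terms $j\ne0$ sum to logarithms, and we find
\be
\exp\Big[-\sum_{n\ge1}F(\omega_n)\Big]=e^{F(0)/2}\;e^{\kappa\delta/2T}\;\prod_k\frac{1-e^{-2\pi\alpha'\kappa\sqrt{\lambda_k^0}}}{1-e^{-2\pi\alpha'\kappa\sqrt{\lambda_k}}}\ ,
\label{dual}
\ee
where the term $j=0$ has produced
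\be
\delta=-2\alpha'T\int_0^\infty d\omega\;\log\frac{\det B(\omega)}{b(\omega)^D}\ .
\label{delta}
\ee
Both sides of (\ref{dual}) are analytic for $\re\kappa>0$, so it holds throughout that half plane. The product on the right is bounded for $\re\kappa\ge\gamma$, and tends to one as $\re\kappa\to\infty$. The meaning of (\ref{delta}) is simple. At large momentum the world sheet is a long strip of width $T$, and $-\delta/4\pi\alpha'T$ is the regularized Casimir energy $\frac12\sum_k(\sqrt{\lambda_k}-\sqrt{\lambda_k^0})$ of an open string stretched along the geodesic.

The factors (\ref{ZM}) are the familiar ones \cite{green}. Put $z=T/\pi\alpha'\kappa$ and $r=e^{-\pi/z}$. The modular transformation $\eta(iz)=z^{-1/2}\eta(i/z)$ gives, in the bosonic and unlike cases,
\begin{align}
Z_\infty&=\eta(iz)^{-24}=z^{12}\,r^{-2}\prod_{k\ge1}(1-r^{2k})^{-24}\ ,\label{Zbos}\\
Z_\infty&=\frac{\eta(2iz)^8}{\eta(iz)^{16}}=\Big(\frac z2\Big)^4r^{-1}\prod_{k\ge1}\frac{(1-r^k)^8}{(1-r^{2k})^{16}}\ .
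\end{align}
Again the products are bounded for $\re\kappa\ge\gamma$ and tend to one. Apart from these and a power of $\kappa$, we have $Z_\infty=e^{\kappa\ell^2/2T}$ with
\be
\ell^2=4\pi^2\alpha'\ \ \hbox{(bosonic)},\qquad\ell^2=0\ \ \hbox{(like)},\qquad\ell^2=2\pi^2\alpha'\ \ \hbox{(unlike)}.
\label{ell}
\ee

There remains the classical action. Its terms have poles on the imaginary $\kappa$ axis, so one may fear that their sum grows along the contour (\ref{comm}). A positivity property prevents this. For real $x$ and $x'$, define $h(\omega)=(s_\omega-s_0)/\omega$, which is analytic for $\re\omega>0$. On the classical solution, $s_\omega=\frac12[y\cdot\dot y]_0^T$. The end values of $y$ are real, so this also equals $\frac12[\bar y\cdot\dot y]_0^T$. Using the equation of motion,
\be
s_\omega=Q+\frac{\omega^2}2\int_0^Tdu\,|y|^2\ ,\qquad Q=\frac12\int_0^Tdu\,\big(|\dot y|^2-\bar y\cdot Ay\big)\ .
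\ee
The real part of $y$ runs from $x'$ to $x$ and contributes at least $s_0$ to $Q$. The imaginary part vanishes at both ends and contributes a nonnegative amount, since $L>0$. Therefore
\be
\re h(\omega)=(Q-s_0)\,\re\frac1\omega+\frac{\re\omega}2\int_0^Tdu\,|y|^2\ \ge\ 0\ .
\label{positive}
\ee

For real $\omega$ we can bound $s_\omega$ above by a trial path. If $\omega\le2/T$, use the solution at zero frequency. If $\omega>2/T$, use the path which drops linearly to zero within a distance $1/\omega$ of each end. Together these give $0\le h(\omega)\le c\min(1,\omega)(|x|^2+|x'|^2)$. Now a function with nonnegative real part on the unit disk, real at the center, is bounded at radius $\rho$ by $(1+\rho)/(1-\rho)$ times its central value. Map the half plane to the disk with $|\omega|$ at the center, so that $\rho=\tan(|\arg\omega|/2)$. We conclude that in any sector $|\arg\omega|\le\varphi<\pi/2$,
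\be
|h(\omega)|\le c\,\min(1,|\omega|)\,\big(|x|^2+|x'|^2\big)\ .
\label{hbound}
\ee

Let $h_n$ be this function for the end values $(x_n^\theta,x_n')$. Since $s_0$ is a quadratic form, Parseval's identity gives
\be
\kappa\sum_{n\ge0}s_{\omega_n}(x^\theta_n,x_n')=\kappa\,\bar s_\theta+\frac1{\alpha'}\sum_{n\ge1}n\,h_n(\omega_n)\ ,\qquad
\bar s_\theta=\oint\frac{d\sigma}{2\pi}\,s_0\big(X(\sigma+\theta),X'(\sigma)\big)\ .
\label{split}
\ee
By (\ref{loops}) and (\ref{hbound}) the last sum converges uniformly in $\theta$ and in any sector of $\kappa$. By dominated convergence it tends to zero, uniformly in $\theta$, as $\kappa\to+\infty$. By (\ref{positive}) its real part is nonnegative in the whole half plane. Write $\bar s=\min_\theta\bar s_\theta$. The integral over $\theta$ in (\ref{KM}) is then, at $M=\infty$, analytic and bounded in modulus by $e^{-\bar s\,\re\kappa}$. For real $\kappa$ its integrand is positive and $\bar s_\theta$ is continuous, so its logarithm is $-\kappa\bar s+o(\kappa)$.

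Putting the three factors together, $K_M$ converges on $\re\kappa>0$ to a function $K$ which meets both of the conditions listed below (\ref{comm}), with
\be
v_*=\bar s-\frac{\ell^2+\delta}{2T}\ .
\label{vstar}
\ee
Let $C$ be the distribution (\ref{comm}) built from $K$. We still have to show that it is the limit of the $C_M$. Fields with an exponentially growing spectrum call for analytic test functions \cite{kapustin}, and we use Gaussians, $f(v)=e^{-(v-v_0)^2/2a^2}$. Then
\be
\int dv\,f(v)\,C_M(v)=\sqrt{2\pi}\,a\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{d\kappa}{4\pi i\kappa}\;e^{\kappa v_0+a^2\kappa^2/2}K_M(\kappa)\ ,
\label{smeared}
\ee
and similarly for $C$. For each $M$, finite or infinite, $K_M$ is bounded for $\re\kappa\ge\gamma$ by a power of $|\kappa|$ times an exponential of $\re\kappa$. At finite $M$ this follows from (\ref{positive}) and the fact that the other factors have at most a pole, times $\kappa^{D/2}$, at $\kappa=\infty$. We may therefore bend the contour onto the rays $\kappa=\gamma+te^{\pm i\pi/3}$, $t\geq0$. On these rays, and between them and the original contour, $\re\kappa^2\le\gamma^2+\gamma|\kappa-\gamma|-|\kappa-\gamma|^2/2$.

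On the rays our estimates are uniform in $M$. Equation (\ref{Fbound}) gives $\sum_n|F(\omega_n)|\le c|\kappa|$. For (\ref{ZM}) we have $-\sum_n\log(1-|q|^n)\le\pi^2/(6\log|q|^{-1})\le c|\kappa|$, since $\re(1/\kappa)\ge1/2|\kappa|$. The classical factor is at most $e^{c|\kappa|}$ by (\ref{positive}). Thus $|K_M|\le c\,e^{c|\kappa|}$, and dominated convergence lets us take $M\to\infty$ inside (\ref{smeared}).

With (\ref{interval}) and (\ref{vstar}) we have established the following, for the bosonic string and both superstring cases, for any profile $W(u)$ with $L>0$, and for any loops obeying (\ref{loops}):
\begin{itemize}
\item The truncated commutators converge to $C$ on every Gaussian wave packet in $v$, of any center and width. These averages determine $C$ uniquely among distributions with $e^{-\gamma v}C$ tempered, since convolution with a Gaussian is injective.
\item $C$ vanishes when $\min_\theta\oint\frac{d\sigma}{2\pi}\,\II>\ell^2+\delta$, with $\ell^2$ given by (\ref{ell}) and $\delta$ by (\ref{delta}).
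\item $C$ vanishes in no neighborhood of the value of $v$ at which equality holds.
\end{itemize}
Hence (\ref{result}) is the causal boundary. It is also the point at which the integral of $e^{\kappa v}K$ over large real $\kappa$ ceases to converge, which is the criterion used in \cite{lightcone,martinec}.

The sign of $\delta$ does not depend on the wave. For real $\omega$, let $\beta_i(\omega)$ be the eigenvalues of the self-adjoint, trace class operator $G_\omega^{1/2}WG_\omega^{1/2}$. They are less than one because $L>0$, and they sum to zero because $W$ is traceless. Therefore
\be
\delta=2\alpha'T\int_0^\infty d\omega\sum_i\big[-\log(1-\beta_i)-\beta_i\big]\ .
\label{convex}
\ee
Every nonzero $\beta_i$ contributes a positive amount. So $\delta\ge0$, with equality if and only if $W$ vanishes on $[0,T]$. \emph{Weyl curvature always widens the string light cone.} In particular, two pointlike superstrings with like boundary conditions commute everywhere outside the point light cone in flat space, but fail to do so once a gravitational wave passes between them.

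Several consequences deserve comment:
\begin{itemize}
\item The shift is easy to estimate. Suppose that $\pm W\le\epsilon L_0$ as quadratic forms, with $\epsilon<1$, so that $|\beta_i|\le\epsilon$. The summand of (\ref{convex}) is $\int_0^{\beta_i}t\,dt/(1-t)$, and hence
\be
\frac{\delta_2}{1+\epsilon}\le\delta\le\frac{\delta_2}{1-\epsilon}\ ,\qquad
\delta_2=\alpha'T\int_0^\infty d\omega\,\Tr(WG_\omega)^2=\frac{\pi\alpha'T}{2}\sum_{j,k\ge1}\frac{\tr W_{jk}^2}{\nu_j\nu_k(\nu_j+\nu_k)}\ .
\label{second}
\ee
Here $\nu_k^2=(k\pi/T)^2-\mu^2$, and $W_{jk}=\frac2T\int_0^Tdu\,W\sin\frac{j\pi u}T\sin\frac{k\pi u}T$. For a constant vacuum wave we may take $\epsilon=\|W\|T^2/\pi^2$, and
\be
\delta=\frac{\zeta(3)}{4\pi^2}\;\alpha'\,T^4\,\tr W^2\;\big[1+O(\epsilon)\big]\ .
\ee

\item The shift is not limited to the string scale. Take $\mu=0$, a positive integer $m$, and
\be
W(u)=g\,\frac{m\pi}T\cos\frac{m\pi u}T\;{\rm diag}(1,-1,0,\dots,0)\ ,\qquad 0<gT<\frac\pi2\ .
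\ee
Integration by parts gives $|\langle y,Wy\rangle|\le2g\|y\|\|\dot y\|\le(2gT/\pi)\|\dot y\|^2$. Thus $\epsilon=2gT/\pi<1$, and there is no conjugate point for any $m$. The elements with $|j-k|=m$ have $\tr W_{jk}^2=g^2m^2\pi^2/2T^2$. Keeping only these in (\ref{second}), and then only $k\le m$, we find
\be
\delta\ \ge\ \frac{\alpha'g^2T^2}4\sum_{k\ge1}\frac{m^2}{k(k+m)(2k+m)}\ \ge\ \frac{\alpha'g^2T^2}{24}\,\log m\ .
\ee
For pointlike strings at $x=x'=0$ the geodesic interval is $-2Tv$, whatever the wave. Yet the commutator extends arbitrarily far beyond $v=0$ as $m$ grows. No boundary depending only on $\oint\II$ and $\alpha'$ can describe this. The logarithm recalls the growth of the size of a string with the number of modes resolved \cite{kks}.

\item One would like the inside of a light cone to define an ordering of events. The constant shift fails this test. Two steps between pointlike strings on the axis of flat space gain $\ell^2/2T_1+\ell^2/2T_2$ in $v$, which is more than the $\ell^2/2(T_1+T_2)$ allowed in one step. The tidal shift passes it. Divide $[0,T]$ at $u=T_1$, and label the two parts 1 and 2. For real $\omega$, composing two kernels (\ref{vanvleck}) with vanishing outer end points gives
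\be
\det B=\det B_1\,\det B_2\,\det\Lambda\ ,\qquad x\cdot\Lambda x=\min_{y(T_1)=x}\langle y,(L+\omega^2)y\rangle\ ,
\ee
where $y$ vanishes at $0$ and $T$. Similarly $b=b_1b_2\Lambda_0$, where $\Lambda_0$ is the scalar minimum for $L_0$. Use the scalar minimizer times each basis vector as a trial path for $\Lambda$, and sum over the basis. The terms in $W$ cancel, leaving $\tr\Lambda\le D\Lambda_0$. As $\Lambda>0$, the inequality of arithmetic and geometric means gives $\det\Lambda\le\Lambda_0^D$. So $F\le F_1+F_2$, and by (\ref{delta})
\be
\frac{\delta_{[0,T]}}{T}\ \ge\ \frac{\delta_{[0,T_1]}}{T_1}+\frac{\delta_{[T_1,T]}}{T-T_1}\ .
\ee
The classical term $\bar s$ obeys the triangle inequality, because $s_0$ is a minimum over paths and rigid rotations can be composed. Hence for $\ell=0$ the relation $v\ge v_*$ is transitive in any slab free of conjugate points. The supersymmetric light cone thus defines a causal order on loop space, and for $W\ne0$ it differs from the order of the underlying spacetime even on pointlike loops. This is an example of the different notion of light cone that was asked about in \cite{martinec}.

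\item For pointlike bosonic strings the whole commutator can be written down. The product in (\ref{Zbos}) cancels the numerator of (\ref{dual}), and $e^{F(0)/2}$ cancels the focusing determinant in (\ref{KM}). What is left is
\be
K=(2\pi^2\alpha')^{-12}\,e^{-\kappa v_*}\prod_k\big(1-e^{-2\pi\alpha'\kappa\sqrt{\lambda_k}}\big)^{-1}\ .
\ee
So $C(v)$ is $\frac12(2\pi^2\alpha')^{-12}$ times the number of sets of occupation numbers $N_k\geq0$ with $2\pi\alpha'\sum_kN_k\sqrt{\lambda_k}<v-v_*$. The commutator counts the tachyonic states of the stretched open string, and it is nonzero everywhere inside the cone.

\item For $W=0$ and like boundary conditions, both $\ell^2$ and $\delta$ vanish. We then recover the closed string version of the cone of \cite{chu}, now with the determinants included. By (\ref{convex}) this is the only one of our backgrounds, at given $\mu$, in which the proposal $\oint\II=0$ is exact.
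\end{itemize}

It should be stressed what these results do and do not cover. They concern free fields on sharply specified loops, the setting of \cite{martinec}. They do not contradict \cite{lowe,hataoda,dimock}, where infinitely many modes are smeared or discarded. Each $C_M$ has the classical boundary, and the limit can have a larger support because Gaussians have tails. Nor could the limit have been taken on compactly supported test functions instead. For pointlike bosonic strings, for instance, $K_Me^{\kappa s_0}$ has a pole of order $12+24M$ at $\kappa=\infty$. So $C_M$ contains derivatives of a delta function of unbounded order on the point light cone, whereas a convergent sequence of distributions has locally bounded order. I have not shown that the widened cone can be used to send a signal, and I have not included string interactions, which already affect the commutator in flat space \cite{lsu}. Finally, the definition of $\delta$ involves only the operator of geodesic deviation, which exists along a geodesic in any spacetime. It is natural to guess that it gives the first correction to the string light cone in a general vacuum geometry, but that guess is not proved here.

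\end{document}
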